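\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\begin{document}
\title{The complete one-loop top quark chromomagnetic dipole moment in littlest Higgs models with T-parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain in closed form the complete one-loop shift $\Delta K$ of the top quark chromomagnetic dipole moment (CMDM) at order $v^2/f^2$. We treat both the littlest Higgs model with T-parity (LHT) and its gauge-invariant completion (NLHT). Earlier calculations omit the partner and singlet quarks. They also omit the effect of the modified top couplings on the standard model loops, which is the largest term at small top mixing. Writing $\Delta K=m_t^2A/(8\pi^2f^2)$, we show that $-2.94<A<-0.65$ in the minimal LHT model and $-2.69<A<-0.22$ in the NLHT model. These bounds hold for all new masses and flavor mixings and are optimal up to rounding.
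\end{abstract}

\newpage
\noindent{\bf 1. Introduction}

No particle beyond the standard model (SM) has been seen at the LHC, so loop effects on the known particles remain an important test of its extensions. The top quark is a natural place to look for them, because any solution of the hierarchy problem must modify the top sector.

One such effect is an anomalous coupling to the gluon. We write the parity-even $gt\bar t$ vertex, without its color factor, as
\begin{equation}
\Gamma^\mu=F_1\gamma^\mu+F_2\,\frac{i\sigma^{\mu\nu}q_\nu}{2m_t},\qquad
\Delta K=2\,{\rm Re}\,[F_2-F_2^{\rm SM}]_{q^2=0}.
\end{equation}
The CMDM is now constrained at the level of $10^{-2}$ \cite{cms}. In the SM it arises at one loop \cite{mpp}. The non-abelian diagram is infrared divergent at $q^2=0$ \cite{aranda}, but it cancels in $\Delta K$.

Ding and Yue \cite{dy} computed $\Delta K$ in the LHT model \cite{lht} from loops of the top partners $T_\pm$ and the mirror quarks. For one mirror spectrum, two mixing patterns and $f=0.5$--$2$ TeV, they found values between $-3.6\times10^{-3}$ and $-1.2\times10^{-4}$. Cao, Chen, Larios and Yuan \cite{cao} obtained the $q^2$ dependence in the Goldstone boson approximation. Yang and Liu \cite{yl} included the vector loops in top pair production.

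These calculations leave out two effects of the same order $v^2/f^2$. First, the couplings of the top quark to $h$, $Z$ and $W$ are shifted at tree level, which changes the loops of SM particles. Second, the mirror quarks belong to $SO(5)$ multiplets that also contain partner doublets and singlets. The role of the partners in lepton dipole moments was shown by del Aguila et al.\ \cite{aguila}. Moreover, Illana and P\'erez-Poyatos \cite{nlht} showed that the usual fermion sector is not exactly gauge invariant, and constructed the NLHT model to repair it. To our knowledge the top CMDM has not been computed in that model.

In this paper we find all contributions of order $v^2/f^2$ in both models and determine the range of their sum. Section 2 describes the models and derives the couplings. Section 3 gives $\Delta K$, its derivation and the bounds. Section 4 contains our conclusions.

\vspace{0.5cm}
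\noindent{\bf 2. The relevant features of the LHT and NLHT models}

The Lagrangians below are those of Refs.~\cite{lht,aguila,nlht}. We expand in $v/f$ at fixed dimensionless couplings and neglect all SM quark masses except $m_t$.

Both models contain the $SU(5)/SO(5)$ field $\Sigma=\xi^2\Sigma_0$. Here $\Sigma_0$ interchanges the first two and the last two components, $\xi=e^{i\Pi/f}$, and
\begin{equation}
\Pi=\begin{pmatrix}
\omega-\eta/\sqrt{20}&H/\sqrt2&\Phi\\
H^\dagger/\sqrt2&\sqrt{4/5}\,\eta&H^T/\sqrt2\\
\Phi^\dagger&H^*/\sqrt2&\omega^T-\eta/\sqrt{20}
\end{pmatrix}.
\end{equation}
We have $\omega=-\omega^a\sigma^a/2$. The symmetric matrix $\Phi$ is a triplet of mass $M_\Phi$, with $\Phi_{12}=-i\Phi^+/\sqrt2$ and $\Phi_{22}=(\Phi^P-i\Phi^0)/\sqrt2$. The neutral component of $H$ is $(\bar v+h+i\pi^0)/\sqrt2$.

When only $\bar v+h$ is kept, $\xi$ is a rotation by $\alpha=(\bar v+h)/(\sqrt2f)$ that mixes the unit vectors $e_3$ and $(e_2+e_5)/\sqrt2$. One then has
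\begin{equation}
m_W=c_Wm_Z=\frac{gv}{2},\qquad v=\sqrt2f\sin\alpha,\qquad \frac{\partial v}{\partial h}=\cos\alpha .
\end{equation}
We compare with the SM at equal values of $e$, $m_W$, $m_Z$, $m_h$ and $m_t$.

The NLHT model has a second sigma field with the same $f$, containing only $\hat\omega$ and $\hat\eta$. Set $N=1$ for the LHT model and $N=2$ for the NLHT model. The heavy gauge boson masses are
\begin{equation}
M_{W_H}^2=M_{Z_H}^2=Ng^2f^2,\qquad M_{B_H}^2=Ng'^2f^2/5 .
\end{equation}
For $N=1$, $\omega$ and $\eta$ are eaten. For $N=2$ the sums of hatted and unhatted fields are eaten, while $\omega'=(\omega-\hat\omega)/\sqrt2$ and $\eta'=(\eta-\hat\eta)/\sqrt2$ are physical. All new bosons are T-odd and have integer isospin.

The heavy vectors couple to $g(T_1^a-T_2^a)$ and $g'(Y_1-Y_2)$. The charge $Y_1-Y_2$ is $\mp1/10$ for the doublets $q_{1,2}$, and $\pm2/5$ for the singlets $U_{1L},U_{2L}$. For $U_{1R},U_{2R}$ it is $\pm2/5$ if $N=1$ and zero if $N=2$. It vanishes for $u_R$.

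\medskip
\noindent{\it Mirror sector.} With $\Psi_{S,A}=(\Psi_2\pm\Sigma_0\Psi_1)/\sqrt2$ and ${\cal M}=\sqrt2\kappa f$, the mirror Yukawa term is
\begin{align}
{\cal L}_\kappa&=-\kappa f(\bar\Psi_2\xi+\bar\Psi_1\Sigma_0\xi^\dagger)\Psi_R+{\rm h.c.}\nonumber\\
&=-\big[\bar\Psi_S\cos(\Pi/f)+i\bar\Psi_A\sin(\Pi/f)\big]{\cal M}\Psi_R+{\rm h.c.}
\label{Lk}
\end{align}
The components are
\[
\Psi_R=(\tilde q_R,\chi_R,q_{HR}),\quad \Psi_S=(\tilde q_L,\chi_L,q_{HL}),\quad \Psi_A=(\tilde q'_L,\chi'_L,q_L),
\]
with doublets written as $(-d,u)$. The partner doublet $\tilde q$ is T-odd and has hypercharge $7/6$. The singlet $\chi$ is T-even.

In the NLHT model all entries are present. The primed fields get their masses from a similar term, built from the hatted scalars and $(\tilde q_R',\chi_R',0)$, which contains neither $q_L$ nor $H$. In the LHT model only the last entries of $\Psi_{S,A}$ are kept, and $\tilde q$ and $\chi$ are given independent Dirac masses.

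The terms of Eq.~(\ref{Lk}) that contain $q_L$ and one scalar are
\begin{equation}
-i\bar q_L{\cal M}\Big[\frac{\Phi^\dagger}{f}\tilde q_R+\frac{H^*}{\sqrt2f}\chi_R+Xq_{HR}\Big],\qquad
X=\frac{\omega^T-\eta/\sqrt{20}}{f}.
\label{lin}
\end{equation}
Take ${\cal M}={\rm diag}(M_i)$, and let $V_i=(V_{Hu})_{i3}$ be the components of the top doublet, so that $\sum_i|V_i|^2=1$. Let the unitary matrices $W$ and $W'$ rotate $\tilde q_R$ and $\chi_R$ to states of masses $\tilde M_j$ and $M_{\chi_j}$. We define
\begin{equation}
b_j=\frac{(W{\cal M}V)_j}{\tilde M_j},\qquad c_j=\frac{(W'{\cal M}V)_j}{M_{\chi_j}} .
\end{equation}
The \emph{minimal} LHT model of Refs.~\cite{dy,cao,yl} has $b=c=0$. In the NLHT model $\tilde M_j=M_{\chi_j}=M_j$ and $b=c=V$. If $\chi$ is chosen T-odd, as in part of the LHT literature, the $H^*$ term in Eq.~(\ref{lin}) is absent and $c=0$.

\medskip
\noindent{\it Top sector.} With $Q=(q_1,U_{1L})$, $i,j,k=1,2,3$ and $l,m=4,5$,
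\begin{equation}
{\cal L}_t=-\frac{\lambda_1f}{2\sqrt2}\epsilon_{ijk}\epsilon_{lm}\bar Q_i\Sigma_{jl}\Sigma_{km}u_R
-\lambda_2fe^{i\hat\beta}\bar U_{1L}U_{1R}+\mbox{T-image}+{\rm h.c.}
\label{Lt}
\end{equation}
Here $\hat\beta=0$ for $N=1$ and $\hat\beta=-2\hat\eta/(\sqrt5f)$ for $N=2$. In terms of the T-parity eigenstates $U_\pm$, and after rephasing, the mass terms are
\begin{equation}
-\lambda_1\big(v\cos\alpha\,\bar u_L+f\cos^2\!\alpha\,\bar U_{+L}\big)u_R
-\lambda_2f\big(\bar U_{+L}U_{+R}+\bar U_{-L}U_{-R}\big).
\label{mass}
\end{equation}
Thus $T_-=U_-$ has mass $\lambda_2f$ and does not mix with any other field.

Let $x\equiv X_L=\lambda_1^2/(\lambda_1^2+\lambda_2^2)$ and $\lambda_t=\lambda_1\sqrt{1-x}=\lambda_2\sqrt x$. At $v=0$ the massless right-handed state is $t_R^0=\sqrt{1-x}\,u_R-\sqrt x\,U_{+R}$. The orthogonal state $T_{+R}$ has mass $f\sqrt{\lambda_1^2+\lambda_2^2}$.

Denote the heavy T-even singlets by $F=T_+,\chi_j$. By Eqs.~(\ref{lin}) and (\ref{mass}), the remaining mass entries are $\lambda_tv\cos\alpha$ for $\bar u_Lt_R^0$, $-\lambda_tv^2/(2f)$ for $\bar U_{+L}t_R^0$, and $\theta_FM_F$ for $\bar u_LF_R$. With a suitable choice of phases,
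\begin{equation}
\theta_{T_+}=\frac{xv}{f},\quad \theta_{\chi_j}=\frac{|c_j|v}{2f},\quad
\delta\equiv\sum_F\theta_F^2=\Theta\frac{v^2}{f^2},\quad \Theta=x^2+\frac{|c|^2}{4}.
\end{equation}
The light state is $t_L=(1-\delta/2)u_L-\sum_F\theta_FF_L$, and its mass is
\begin{equation}
m_t=\lambda_tv\Big[1-\Big(\frac14-\frac x2+\frac\Theta2\Big)\frac{v^2}{f^2}\Big].
\end{equation}
Its Higgs coupling relative to the SM is therefore
\begin{equation}
\kappa_t=\frac{v}{m_t}\frac{\partial m_t}{\partial h}=1-\Big(\frac34-x+\Theta\Big)\frac{v^2}{f^2}.
\label{kt}
\end{equation}
For $c=0$ this is the result of Chen, Tobe and Yuan \cite{cty}. The isospin part of the $Zt_Lt_L$ coupling and the summed squares of the $Wt_Ld_L^j$ couplings are both multiplied by $1-\delta$.

The mass eigenvalue equations show that $t_R$ contains $\chi_R$ only at order $v^2/f^2$. The doublet $\tilde q'$ mixes only through $\chi_R$, so it enters $t_R$ only at order $v^3/f^3$. The right-handed $Z$ and $W$ couplings of the top quark thus keep their SM values to the accuracy we need.

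\medskip
\noindent{\it Vertices with a heavy quark.} For a quark $F$ of mass $M$ and a boson of mass $\mu$, we write the vector and scalar vertices as
\[
\bar F\gamma^\nu(g_LP_L+g_RP_R)t\,{\cal V}_\nu,\qquad -\bar F(y_LP_L+y_RP_R)t\,{\cal S}.
\]
Gauge invariance fixes the couplings of the Goldstone boson eaten by ${\cal V}$, up to a common phase:
\begin{equation}
y_L=\frac{Mg_L-m_tg_R}{\mu},\qquad y_R=\frac{Mg_R-m_tg_L}{\mu}.
\label{ward}
\end{equation}
The couplings we need are listed in Table 1.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llcc}
\hline
quark&boson&$g_L$ or $y_L$&$g_R$ or $y_R$\\
\hline
$T_+,\chi_j$&$Z$&$\theta_Fm_Z/v$&$0$\\
$T_+,\chi_j$&$h$&$\theta_FM_F/v$&$\theta_Fm_t/v-\delta_{FT_+}m_t/f$\\
$u_H^i$&$Z_H$&$gV_i/2$&$0$\\
$d_H^i$&$W_H$&$gV_i/\sqrt2$&$0$\\
$u_H^i$&$B_H$&$g'V_i/10$&$0$\\
$q_H^i$&$\omega',\eta'$ ($N=2$)&\multicolumn{2}{c}{as the Goldstone bosons of the three rows above}\\
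$\tilde q^j$&$\Phi^+,\Phi^0,\Phi^P$&$b_j\tilde M_j/(\sqrt2f)$&$0$\\
$T_-$&$B_H$ ($N=1$)&$\frac25g'xv/f$&$\frac25g'\sqrt x$\\
$T_-$&$\eta'$ ($N=2$)&$-\sqrt{2x/5}\,m_t/f$&$2\sqrt{2x/5}\,M_{T_-}/f$\\
\hline
\end{tabular}
\caption{Top couplings through order $v/f$, up to a common phase in each vertex.}
\end{table}

The vector couplings follow from the charges and eigenstates given above. The $h$ couplings follow by differentiating the mass entries and using $F_L\to F_L+\theta_Fu_L$. The $\Phi$ couplings are read from the second row of $\Phi^\dagger$ in Eq.~(\ref{lin}). They have $y_R=0$ because $\tilde q_L$ does not occur in ${\cal L}_t$.

To first order in $H$, the doublets in Eqs.~(\ref{Lk}) and (\ref{Lt}) couple to $\omega$ and $\eta$ only through $q_{HL}-iXq_L$ and $q_L-iXq_{HL}$. The $\bar q_H^it$ vertices are therefore
\[
y_L=-iM_iV_iX,\qquad y_R=im_tV_iX .
\]
No hatted field occurs in them. For $N=2$ the physical and the eaten scalars thus couple equally to $\bar q_Ht$.

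For $T_-$, the $\bar U_{1L}u_R$ term of Eq.~(\ref{Lt}) carries the phase $e^{i\beta}$, with $\beta=-2\eta/(\sqrt5f)$. The terms linear in $\beta$ and $\hat\beta$ are
\begin{equation}
-i\sqrt x\,\big[M_{T_-}(\beta-\hat\beta)\,\bar T_{-L}t_R-m_t\hat\beta\,\bar t_LT_{-R}\big]+{\rm h.c.}
\label{Tm}
\end{equation}
Setting $\beta=-\hat\beta=-\sqrt{2/5}\,\eta'/f$ gives the last row of the table. For $N=2$, the couplings of $\bar T_-t$ to $B_H$ and to its Goldstone boson ($\beta=\hat\beta$) vanish at $v=0$.

The $q_H$ and $T_-$ Goldstone vertices just found satisfy Eq.~(\ref{ward}). Hence the violation of gauge invariance in the LHT model \cite{nlht} does not affect them at this order.

\vspace{0.5cm}
\noindent{\bf 3. The complete one-loop contribution to the top quark CMDM $\Delta K$}

Up to terms of higher order in $v/f$, the result is
\begin{equation}
\Delta K=\frac{m_t^2}{8\pi^2f^2}\,A,\qquad A=A_{\rm light}+A_++A_{q_H}+A_{\tilde q}+A_{T_-},
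\label{main}
\end{equation}
with
\begin{align}
A_{\rm light}&=-4I_h\Big(\frac34-x+\Theta\Big)+(J_Z+J_W)\Theta,\label{Al}\\
A_+&=\frac\Theta3-x,\label{Ap}\\
A_{q_H}&=-\frac1N\sum_i|V_i|^2\bigg\{\frac34\Big[G\Big(\frac{M_i^2}{M_{W_H}^2}\Big)+(N-1)S\Big(\frac{M_i^2}{M_{\omega'}^2}\Big)\Big]\nonumber\\
&\hspace{3.0cm}+\frac1{20}\Big[G\Big(\frac{M_i^2}{M_{B_H}^2}\Big)+(N-1)S\Big(\frac{M_i^2}{M_{\eta'}^2}\Big)\Big]\bigg\},\label{AH}\\
A_{\tilde q}&=\frac32\sum_j|b_j|^2\,\phi\Big(\frac{\tilde M_j^2}{M_\Phi^2}\Big),\label{Aq}\\
A_{T_-}&=\begin{cases}
\frac45x\big[\frac83-3S(M_{T_-}^2/M_{B_H}^2)\big],&N=1,\\[4pt]
-\frac85x\,(\psi-\phi)(M_{T_-}^2/M_{\eta'}^2),&N=2.
\end{cases}\label{AT}
\end{align}
The constants $I_h$, $J_Z$ and $J_W$ depend only on SM masses and are given below. With $w=\rho z/(1-z+\rho z)$, the loop functions are
\begin{align}
\phi(\rho)&=\int_0^1z(1-z)w\,dz=\frac{\rho\,(2+3\rho-6\rho^2+\rho^3+6\rho\ln\rho)}{6(1-\rho)^4},\\
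\psi(\rho)&=\int_0^1zw\,dz=\frac{\rho\,(3-4\rho+\rho^2+2\ln\rho)}{2(\rho-1)^3},\\
G&=\frac43-3\phi,\qquad S=2\psi-\phi=\int_0^1z(1+z)w\,dz .
\end{align}
We now derive these expressions, in the 't~Hooft--Feynman gauge.

\medskip
\noindent{\it The basic diagram.} The gluon couples to none of the electroweak bosons. Apart from pure QCD, a Pauli term therefore arises only from the triangle with two $F$ propagators and one colorless boson. Vertices with two bosons give only tadpoles.

Let $p,p'$ be the top momenta, and give the $F$ propagators the Feynman parameters $z\zeta$ and $z(1-\zeta)$. Their momenta become $\ell=p-P$ and $\ell'=p'-P$, where $P=z\zeta p+z(1-\zeta)p'$. The denominator is
\begin{equation}
D=zM^2+(1-z)\mu^2-z(1-z)m_t^2-z^2\zeta(1-\zeta)q^2 .
\end{equation}
Put $n^\mu=(\gamma\cdot\ell'+M)\gamma^\mu(\gamma\cdot\ell+M)$. Use the Dirac equation and symmetrize under $\zeta\leftrightarrow1-\zeta$. The coefficient of $(p+p')^\mu$ is then $-z[M+(1-z)m_t]$ in $n^\mu$, and $(1-z)[4M-2(2-z)m_t]$ in $\gamma^\nu n^\mu\gamma_\nu$.

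Inserting the chiral couplings and using the Gordon identity gives
\begin{align}
F_2^{\cal S}&=\frac{m_t}{16\pi^2}\int_0^1\!dz\,d\zeta\,\frac{z^2\big[(1-z)m_t\Sigma_y+2MR_y\big]}{D},\label{FS}\\
F_2^{\cal V}&=\frac{m_t}{8\pi^2}\int_0^1\!dz\,d\zeta\,\frac{z(1-z)\big[4MR_g-(2-z)m_t\Sigma_g\big]}{D}.\label{FV}
\end{align}
Here $\Sigma_y=|y_L|^2+|y_R|^2$ and $R_y={\rm Re}(y_Ly_R^*)$, and likewise for $g$. To each vector loop one adds Eq.~(\ref{FS}) with the couplings (\ref{ward}). At $q^2=0$ these are the standard formulas of Leveille \cite{lev}.

For a heavy quark at $q^2=0$ we may drop $m_t^2$ from $D$. The relative change of $D$ is at most $m_t^2/(M+\mu)^2$, because $zM^2+(1-z)\mu^2\ge z(1-z)(M+\mu)^2$. With $\rho=M^2/\mu^2$ we then have $z/D=w/M^2$ and $(1-z)/D=(1-w)/\mu^2$, so that
\begin{equation}
F_2^{\cal S}=\frac{m_t}{16\pi^2M^2}\big[m_t\Sigma_y\phi+2MR_y\psi\big].
\label{hS}
\end{equation}
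For a vector together with its Goldstone boson,
\begin{align}
F_2&=\frac{m_t}{16\pi^2\mu^2}\int_0^1\!dz\,\Big\{(1-w)\big[8zMR_g-2z(2-z)m_t\Sigma_g\big]\nonumber\\
&\hspace{3.3cm}+w\big[2zMR_g-z(1+z)m_t\Sigma_g\big]\Big\}\nonumber\\
&=\frac{m_t}{16\pi^2\mu^2}\big[-m_t\Sigma_gG+MR_g(4-6\psi)\big].
\label{hV}
\end{align}

\medskip
\noindent{\it Completeness.} If $F$ is a SM quark, T-parity requires the boson to be a SM boson. The photon and gluon loops equal their SM values. Flavor-changing neutral couplings are of order $v^2/f^2$ and enter squared. Only the $ht$, $Zt$ and $Wd^j$ loops remain.

If $F$ is heavy, Eqs.~(\ref{FS}) and (\ref{FV}) contain terms of order $m_t^2\Sigma/f^2$ and $m_tR/f$, where $\Sigma$ and $R$ stand for either type of coupling. The Lagrangian is invariant when $v$ and all weak doublets change sign. Since $t_L$ is a doublet and $t_R$ a singlet, $R$ is odd in $v$. A contribution of order $v^2/f^2$ thus requires one of the two chiral couplings to survive at $v=0$, and the other is needed only to first order.

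At $v=0$, section 2 gives the following vertices and no others:
\begin{itemize}
\item $t_L$ with $q_H$ and one of $W_H$, $Z_H$, $B_H$, $\omega$, $\eta$;
\item $t_L$ with $\tilde q$ and $\Phi$;
\item $t_L$ with $T_+$ or $\chi$ and $H$;
\item $t_R$ with $T_-$ and one of $B_H$, $\eta$, $\hat\eta$.
\end{itemize}
All of them are covered by Table 1 and Eq.~(\ref{ward}).

Mixing among the heavy states can be treated by mass insertions, even for degenerate masses, since the loop is a smooth function of the mass matrices. The new bosons have integer isospin and mix only at order $v^2$. A fermion insertion of order $v$ would matter only if it joined an unsuppressed $t_L$ vertex to an unsuppressed $t_R$ vertex. This requires mixing with $T_-$, which is absent. The list is therefore complete.

\medskip
\noindent{\it Heavy loops.} We quote $F_2$ in units of $m_t^2/(16\pi^2f^2)$, in which it equals the contribution to $A$.

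For $T_+$ and $\chi$ we have $\rho\to\infty$, so $\phi=1/6$, $\psi=1/2$ and $G=5/6$. The $Z$ loops give $-\frac56\Theta$. The $h$ loops give $\frac16\Theta$ from $\Sigma_y$ and $\Theta-x$ from $R_y$. Their sum is Eq.~(\ref{Ap}).

For the mirror quarks, $Nf^2|g_L|^2/\mu^2$ equals $|V_i|^2$ times $\frac12$, $\frac14$ and $\frac1{20}$ for $W_H$, $Z_H$ and $B_H$. By Eq.~(\ref{hV}), each vector contributes with the function $-G$. By Eqs.~(\ref{ward}) and (\ref{hS}), each physical scalar of the NLHT model contributes with the same weight and the function $\phi-2\psi=-S$. This gives Eq.~(\ref{AH}). The three $\Phi$ loops give Eq.~(\ref{Aq}).

For $T_-$ with $N=1$, Table 1 gives $M_{T_-}g_L=m_tg_R$ and $f^2g_R^2/\mu^2=4x/5$. The bracket in Eq.~(\ref{hV}) becomes $m_tg_R^2(4-6\psi-G)=m_tg_R^2(\frac83-3S)$. For $N=2$ we have $\Sigma_y=\frac85xM_{T_-}^2/f^2$ and $R_y=-\frac45xm_tM_{T_-}/f^2$. These give the two lines of Eq.~(\ref{AT}).

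\medskip
\noindent{\it Light loops.} Let $r_B=m_B^2/m_t^2$ and $d_B=z^2+r_B(1-z)$. Write the $Z$ couplings as $2m_Z\ell_{L,R}/v$, with $\ell_L=\frac12(1-\delta)-\frac23s_W^2$ and $\ell_R=-\frac23s_W^2$. In units of $m_t^2/(16\pi^2v^2)$, Eqs.~(\ref{FS}) and (\ref{FV}) give
\begin{align}
F_2^h&=2\kappa_t^2I_h,\qquad I_h=\int_0^1\frac{z^2(2-z)}{d_h}\,dz,\\
F_2^Z&=8\int_0^1\frac{r_Zz(1-z)\big[4\ell_L\ell_R-(2-z)(\ell_L^2+\ell_R^2)\big]-(\ell_L-\ell_R)^2z^3}{d_Z}\,dz,\\
{\rm Re}\,F_2^W&=-(1-\delta)J_W,\qquad J_W={\rm P}\!\int_0^1\frac{2z^2-4r_Wz(2-z)}{z-r_W}\,dz .
\end{align}
The term of $F_2^Z$ linear in $\delta$ is $J_Z\delta$, where, with $a=1-\frac43s_W^2$,
\begin{equation}
J_Z=4\int_0^1\frac{z^3+r_Zz(1-z)(2-az)}{d_Z}\,dz .
\end{equation}
Subtracting the SM values and using Eq.~(\ref{kt}) gives Eq.~(\ref{Al}). This completes the derivation of Eq.~(\ref{main}).

The integrals are elementary. The moments $K_n(r)=\int_0^1z^n\,dz/[z^2+r(1-z)]$ obey
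\[
K_0=\frac{2\arccos(\sqrt r/2)}{\sqrt{r(4-r)}},\quad K_1=\frac{rK_0-\ln r}{2},\quad K_{n+2}=\frac1{n+1}+r(K_{n+1}-K_n).
\]
For $m_t=172.5$, $m_h=125.2$, $m_Z=91.19$ and $m_W=80.37$ GeV,
\begin{align}
I_h&=2K_2(r_h)-K_3(r_h)=0.6230,\nonumber\\
J_Z&=4\big[1-a/3-K_3(r_Z)+aK_4(r_Z)\big]=2.337,\\
J_W&=(1-2r_W)^2-2r_W^2(3-2r_W)\ln\frac{1-r_W}{r_W}=0.010.\nonumber
\end{align}
The T-even loops together give
\begin{equation}
A_{\rm light}+A_+=-3I_h+(4I_h-1)x+k\Theta,
\label{even}
\end{equation}
where
\[
k=\frac13-4I_h+J_Z+J_W=0.189>0 .
\]

Equations (\ref{FS}) and (\ref{FV}), with the same couplings, also give the form factor at $q^2\neq0$. All products of left and right couplings in Table 1 are real, so no chromoelectric moment arises at this order.

\medskip
\noindent{\it Bounds.} For $0<z<1$, $w$ increases from 0 to 1 as $\rho$ runs from 0 to $\infty$. Hence $\phi$, $S$ and $\psi-\phi$ increase from 0 to $1/6$, $5/6$ and $1/3$, respectively, while $G$ decreases from $4/3$ to $5/6$. The flavor sums are weighted averages with nonnegative weights, so the following estimates hold for any mixing matrices.

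In the LHT model,
\[
-\frac{16}{15}<A_{q_H}<-\frac23,\qquad 0\le A_{\tilde q}\le\frac{|b|^2}{4}.
\]
The argument of $S$ in $A_{T_-}$ is $\rho_0/x$, with $\rho_0=5/[4(r_Z-r_W)]=20.04$. Thus $A_{T_-}$ increases with $x$ from 0 to $\frac45[\frac83-3S(\rho_0)]=0.201$. Equation (\ref{even}) also increases with $x$, since $4I_h>1$ and $k>0$. Adding the extremes gives
\begin{equation}
-3I_h-\frac{16}{15}<A<I_h-\frac53+k+\frac45\Big[\frac83-3S(\rho_0)\Big]+\frac{|b|^2+k|c|^2}{4},
\end{equation}
or numerically
\begin{equation}
-2.94<A<-0.65+0.25\,(|b|^2+0.19\,|c|^2)\qquad\mbox{(LHT)}.
\label{b1}
\end{equation}
The lower end is approached for $x\to0$, $M_i/f\to0$ and $b=c=0$. The upper end is approached for $x\to1$ with $M_i/f$ and $\tilde M_j/M_\Phi$ large.

If no partner or singlet is lighter than the heaviest mirror quark, then $|b|,|c|\le1$ and $A<-0.35$. A positive $\Delta K$ requires $|b|^2+0.19|c|^2>2.6$.

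In the NLHT model, $|b|=|c|=1$ and
\[
-\frac{13}{15}<A_{q_H}<-\frac13,\qquad 0<A_{\tilde q}<\frac14,\qquad -\frac{8x}{15}<A_{T_-}<0 .
\]
Since $4I_h-1>8/15$, the lower estimate of the sum is smallest at $x=0$. Therefore
\begin{equation}
-3I_h+\frac k4-\frac{13}{15}<A<I_h+\frac{5k}{4}-\frac{13}{12},
\end{equation}
or numerically
\begin{equation}
-2.69<A<-0.22\qquad\mbox{(NLHT)}.
\label{b2}
\end{equation}
With the scalar masses treated as free, both ends are again approached. The lower end needs $x\to0$ and $M_{\omega'},M_{\eta'}\ll M_i\ll M_{B_H},M_\Phi$. The upper end needs $x\to1$ and $M_{W_H},M_\Phi\ll M_i$, with $\omega'$ and $\eta'$ much heavier than $q_H$ and $T_-$. Experimental and perturbativity constraints can only narrow these intervals.

\medskip
\noindent{\it Comparison with earlier results.} For $N=1$ and $b=c=0$, $A_+$ and $A_{q_H}$ agree with the leading terms of Eqs.~(11), (13) and (14) of Ref.~\cite{dy}. The $B_H$ term of their Eq.~(12) differs from ours. It contains $-2M_{T_-}\sqrt{X_L}\,v/f$, where Eq.~(\ref{FV}) gives $+4M_{T_-}\sqrt{X_L}\,v/f$.

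The main change, however, is $A_{\rm light}$. Table 2 shows its effect at the two ends of the range of $x$ used in Ref.~\cite{dy}. At $x=0.1$ it enlarges $\Delta K$ by a factor between 2.4 and 3.2. It also reverses the dependence on $x$: the complete $|\Delta K|$ decreases as $x$ grows.

\begin{table}[htb]
\centering
\begin{tabular}{cccc}
\hline
$x$&heavy loops only&$A_{\rm light}$&complete $A$\\
\hline
$0.1$&$-1.15$ to $-0.75$&$-1.62$&$-2.77$ to $-2.37$\\
$0.5$&$-1.40$ to $-1.00$&$-0.66$&$-2.06$ to $-1.66$\\
\hline
\end{tabular}
\caption{The minimal LHT model. The ranges cover all mirror masses and mixings.}
\end{table}

\vspace{0.5cm}
\noindent{\bf 4. Conclusions}

We have computed the complete one-loop shift of the top quark CMDM at order $v^2/f^2$ in the LHT and NLHT models, Eqs.~(\ref{main})--(\ref{AT}). For every spectrum and flavor structure,
\begin{align*}
-1.11\times10^{-3}&<\Delta K\,(f/{\rm TeV})^2<-2.4\times10^{-4}&&\mbox{(minimal LHT)},\\
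-1.02\times10^{-3}&<\Delta K\,(f/{\rm TeV})^2<-8.4\times10^{-5}&&\mbox{(NLHT)}.
\end{align*}
In these models the one-loop shift has a fixed sign and cannot be tuned to zero at fixed $f$. In the LHT model with arbitrary partner and singlet masses, the lower bound is unchanged and the upper bound is given by Eq.~(\ref{b1}).

For the minimal model, the LHC limit $f\gtrsim950$ GeV \cite{dercks} implies $|\Delta K|\lesssim1.2\times10^{-3}$. This is about an order of magnitude below the present sensitivity.

These statements concern the one-loop term at leading order in $v^2/f^2$, which is ultraviolet finite. As in the earlier calculations, we have not included higher-order QCD corrections, or a dipole operator generated at the cutoff $\Lambda\sim4\pi f$. Such an operator could be of comparable size. A measured value well outside the intervals above would therefore indicate physics beyond the low-energy Lagrangian of these models.

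\begin{thebibliography}{99}
\bibitem{cms} CMS Collaboration, Phys. Rev. D {\bf 100} (2019) 072002; JHEP {\bf 06} (2020) 146.
\bibitem{mpp} R. Martinez, M. A. Perez and N. Poveda, Eur. Phys. J. C {\bf 53} (2008) 221.
\bibitem{aranda} J. I. Aranda et al., arXiv:2009.05195.
\bibitem{dy} L. Ding and C.-X. Yue, arXiv:0801.1880.
\bibitem{lht} H.-C. Cheng and I. Low, JHEP {\bf 08} (2004) 061; I. Low, JHEP {\bf 10} (2004) 067; J. Hubisz and P. Meade, Phys. Rev. D {\bf 71} (2005) 035016.
\bibitem{cao} Q.-H. Cao, C.-R. Chen, F. Larios and C.-P. Yuan, arXiv:0801.2998.
\bibitem{yl} B. Yang and N. Liu, arXiv:1210.5120.
\bibitem{aguila} F. del Aguila, L. Ametller, J. I. Illana, J. Santiago, P. Talavera and R. Vega-Morales, arXiv:1901.07058.
\bibitem{nlht} J. I. Illana and J. M. P\'erez-Poyatos, arXiv:2103.17078; arXiv:2209.06195.
\bibitem{cty} C.-R. Chen, K. Tobe and C.-P. Yuan, Phys. Lett. B {\bf 640} (2006) 263.
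\bibitem{lev} J. P. Leveille, Nucl. Phys. B {\bf 137} (1978) 63.
\bibitem{dercks} D. Dercks, G. Moortgat-Pick, J. Reuter and S. Y. Shim, arXiv:1801.06499.
\end{thebibliography}
\end{document}
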